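\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hy}{\mathbb H}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\Si}{\Sigma}
\newcommand{\geo}{\partial_\infty}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{A short proof that coverings of $\Si\times\Si$ branched along the
diagonal carry no smooth metric of nonpositive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Stadler's theorem that a finite covering of the square
of a higher genus surface, branched along the diagonal, has no nonpositively
curved Riemannian metric. The proof uses intersection numbers of tori which avoid
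the branch locus. Branching of order $k\geq2$ would force a circle to contain
$2k$ disjoint closed quarter circles.
\end{abstract}

\tableofcontents

\section{Introduction}

This note gives a simpler solution of the first exercise in \cite{BGS}, posed by
Gromov and solved by Stadler \cite{St}. The exercise concerns closed 4-manifolds
which are locally CAT(0) for a singular metric, but not for any smooth one. The
first manifolds shown to behave in this way are due to Davis, Januszkiewicz and
Lafont \cite{DJL}, whose obstruction is a knot at infinity. Gromov's examples
are branched coverings.

Let $\Si$ be a closed orientable surface of genus $\geq2$ with a hyperbolic
metric. (For non-orientable surfaces see Remark~\ref{rem:nonor}.) A finite
branched covering of $\Si\times\Si$ along the diagonal $\Delta$ is a finite
covering away from $\Delta$. Near each point above $\Delta$ it is topologically
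equivalent to $(z,w)\mapsto(z,w^k)$, where $\Delta=\{w=0\}$. It is non-trivial
if $k\geq2$ at some point.

\begin{theorem}[Stadler \cite{St}]\label{main}
If $V$ is a closed 4-manifold and $\beta:V\to\Si\times\Si$ is a non-trivial
finite branched covering along the diagonal, then no smooth Riemannian metric on
$V$ has nonpositive sectional curvature.
\end{theorem}

Stadler finds a configuration of non-periodic branching flats for the singular
metric, approximates them by periodic flats, and transports the configuration
through a quasi-isometry. The transport requires theorems of Kleiner \cite{K}
and Lang--Schroeder \cite{LS} on quasi-flats of top dimension, as well as a
notion of coarse intersection.

We need none of these steps, and we do not use the singular metric on $V$.
Assuming a smooth metric, we straighten $2k$ tori which surround the branch
locus without touching it. Their intersection numbers with other tori force the
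resulting flats through fixed compact sets, however often we apply a certain
pair of Dehn twists. In the limit we get a cycle of $2k$ flats in which
neighbours share a quarter circle at infinity. An elementary obstruction
(Theorem~\ref{obst}) shows that all these quarter circles would have to fit
disjointly into one circle. Apart from standard facts, the only input is the
splitting theorem for commuting groups of isometries, which \cite{St} uses too.

Several ideas come from \cite{St}: the product regions over complementary
subsurfaces, the spiralling curves, the use of transversal periodic flats to make
other flats enter a product region, and the flat half-strip argument. In
particular, Lemmas~\ref{strip} and~\ref{two} are variants of Lemma~3 and Claim~1
there; we prove them in full. The new ingredients are the direct construction of
the flats (Section~\ref{sec:flats}) and the count around the branch locus, which
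makes it unnecessary to locate the common direction of the flats.

\section{Preliminaries}

Our reference for nonpositive curvature is \cite{BH}. Throughout, $X$ is a
Hadamard 4-manifold, and $\Ga$ is a group of isometries acting freely, properly
discontinuously and cocompactly on $X$. All flats are 2-dimensional. Geodesics in
$X$ do not branch, so a flat contains every line with which it shares a segment.
Closed convex subsets of $X$ are topological manifolds, possibly with boundary
\cite[Thm.~1.6]{CG}.

\subsection{Subgroups and product splittings}

The first lemma is well known; for (b) compare \cite{R}.

\begin{lemma}\label{basic}
\emph{(a)} If subgroups $\La,\La'\subset\Ga$ with $\La\cap\La'=1$ act cocompactly
on closed subsets $P,Q\subset X$, then $d(\cdot,P)$ is a proper function on $Q$.

\emph{(b)} For finite $S\subset\Ga$ and $R>0$, the centralizer of $S$ in $\Ga$
acts cocompactly on the closed convex set
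$C(S,R)=\{x: d(x,sx)\leq R\text{ for all }s\in S\}$.
\end{lemma}

\begin{proof}
(a) Given $R$, choose a compact set $K$ with $\{d(\cdot,P)\leq R\}\subset\La K$
and $Q\subset\La'K$. If $\lambda K$ meets $\lambda'K$, then
$\lambda^{-1}\lambda'$ belongs to a fixed finite set, and this element determines
the pair $(\lambda,\lambda')\in\La\times\La'$.

(b) Write $X=\Ga K$ with $K$ compact. If $gK$ meets $C(S,R)$, there are only
finitely many possibilities for the tuple $(g^{-1}sg)_{s\in S}$. The tuple
determines $g$ up to left multiplication by the centralizer.
\end{proof}

We use the splitting theorem in the following form.

\begin{proposition}[{\cite[Cor.~10]{M}, see also \cite{Sch}}]\label{split}
Let $G^+\times G^-$ act isometrically on a proper CAT(0) space without a fixed
point at infinity. Then some non-empty invariant closed convex subset splits
isometrically and equivariantly as a product $Y^+\times Y^-$ of a $G^+$-space and
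a $G^-$-space.
\end{proposition}

\subsection{Intersections of periodic planes}

A \emph{periodic plane} is a closed subset $P\subset X$ homeomorphic to $\R^2$,
together with a subgroup $\La\cong\Z^2$ of $\Ga$ acting cocompactly on it. By the
Flat Torus Theorem \cite[II.7.1]{BH}, $\La$ acts cocompactly by translations on
some flat. We call any such flat a \emph{straightening} of $P$.

\begin{lemma}\label{meet}
Let $(P,\La)$ and $(Q,\La')$ be periodic planes with $\La\cap\La'=1$. Suppose
that they meet in exactly one point, transversally in some topological chart.
Then any straightenings $F$ of $P$ and $G$ of $Q$ intersect.
\end{lemma}

\begin{proof}
In the 4-manifold $X/\La$, the torus $P/\La$ is a compact cycle mod 2. The map
$Q\to X/\La$ is proper by Lemma~\ref{basic}(a), so it is a locally finite cycle
mod 2. These cycles have intersection number 1. Choose equivariant maps $P\to F$
and $Q\to G$ and join them to the inclusions by geodesic homotopies. The first
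homotopy descends to $P/\La$. The second has bounded tracks, so it is proper as a
map to $X/\La$. Hence the intersection number is unchanged, and the images of $F$
and $G$ meet in $X/\La$. Since $F$ is $\La$-invariant, it meets $G$.
\end{proof}

\section{Cycles of flats in dimension 4}

A \emph{block} is a closed convex product subset $Y^+\times Y^-\subset X$ with
2-dimensional factors, together with an axial isometry $a^\pm$ of each factor.
Let $\xi^\pm\in\geo Y^\pm\subset\geo X$ be the forward endpoint of the axes of
$a^\pm$. All quadrants $r^+\times r^-$, where $r^\pm\subset Y^\pm$ is a ray to
$\xi^\pm$, have the same ideal boundary. This is a closed arc of length $\pi/2$
from $\xi^+$ to $\xi^-$, the \emph{arc of the block}. A flat \emph{passes through}
the block if it contains such a quadrant.

\subsection{Two flats through one block}

\begin{lemma}\label{strip}
Let $Y$ be a factor of a block, with isometry $a$ and ideal point $\xi$. Let
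$h:[0,\infty)\times[0,w]\to Y$, $w>0$, be a flat half-strip whose rays
$h(\cdot,u)$ tend to $\xi$. Then each of these rays lies on a line in $Y$ parallel
to the axes of $a$.
\end{lemma}

\begin{proof}
Let $A:\R\to Y$ be an axis and $|a|$ the translation length. The points
$h_n(s,u)=a^{-n}h(s+n|a|,u)$ have uniformly bounded distance from $A(s)$. So a
subsequence of the $h_n$ converges to a flat strip $S$ of width $w$, made of lines
parallel to $A$. By invariance of domain, the interior of $S$ is open in the
surface $Y$. Thus for $0<u<w$ there is an $n$ with $h(n|a|,u)\in a^nS$. This point
lies on a line parallel to $A$. The ray from it to $\xi$ is unique and geodesics
do not branch, so the line contains $h(\cdot,u)$. The cases $u=0,w$ follow by
taking limits.
\end{proof}

\begin{lemma}\label{two}
Suppose that two flats $F,F'$ pass through the same block and contain parallel
lines whose ideal endpoints are different from $\xi^+$ and $\xi^-$. Then
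$\geo F=\geo F'$.
\end{lemma}

\begin{proof}
Let $r^+\times r^-\subset F$ and $q^+\times q^-\subset F'$ be the quadrants.
Extend $(s,t)\mapsto(r^+(s),r^-(t))$ to Euclidean coordinates on $F$. We show
that the convex function $\varphi=d(\cdot,F')$ is constant on $F$. By assumption
it is bounded, hence constant, on all lines with a certain direction
$(\lambda,\mu)$, where $\lambda\mu\neq0$.

The functions $\varphi_\pm(s)=d(r^\pm(s),q^\pm)$ are convex and bounded, so they
have limits at infinity. For $s,t\geq s_0$ with $s_0$ large, the point of
$q^+\times q^-$ nearest to $(r^+(s),r^-(t))$ lies in the interior of that
quadrant. By convexity it is also the nearest point of $F'$. Therefore
\[
\varphi(s,t)^2=\varphi_+(s)^2+\varphi_-(t)^2\qquad(s,t\geq s_0).
\]
Letting $t\to\infty$ in $\varphi(s,t)=\varphi(s+\lambda u,t+\mu u)$ shows that
$\varphi_+$ is constant on $[s_0,\infty)$. The same holds for $\varphi_-$.

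If both constants vanish, then $F$ and $F'$ share a quadrant and coincide.
Otherwise, say the first is positive. For $s>s_0$, the points $r^+(s_0),r^+(s)$
and their projections to $q^+$ realize the distance between $r^+([s_0,s])$ and
$q^+$. So they span a quadrilateral with all angles $\geq\pi/2$, which is a flat
rectangle \cite[II.2.11]{BH}. Thus subrays of $r^+$ and $q^+$ bound a flat
half-strip. By Lemma~\ref{strip} they extend to parallel lines $l,l'\subset Y^+$.
Then $l\times\{r^-(0)\}\subset F$ and $l'\times\{q^-(0)\}\subset F'$. Hence
$\varphi$ is also constant in the direction $(1,0)$, and so it is constant.
\end{proof}

\subsection{The obstruction}

\begin{theorem}\label{obst}
Let $N\geq4$. A Hadamard 4-manifold cannot contain blocks $B_j$ with arcs
$\sigma_j$, and flats $F_j$, indexed by $j\in\Z/N$, such that
\begin{itemize}
\item[\emph{(i)}] for $i\neq j$, no endpoint of $\sigma_i$ lies on $\sigma_j$;
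\item[\emph{(ii)}] both $F_{j-1}$ and $F_j$ pass through $B_j$;
\item[\emph{(iii)}] there are mutually parallel lines $l_j\subset F_j$.
\end{itemize}
\end{theorem}

\begin{proof}
By (i), each of the two ideal endpoints of the lines $l_j$ is an endpoint of at
most one arc. So Lemma~\ref{two} yields two indices $p\neq q$ such that
$\geo F_{j-1}=\geo F_j$ for all $j\neq p,q$. That is,
\[
\geo F_p=\dots=\geo F_{q-1}\qquad\text{and}\qquad\geo F_q=\dots=\geo F_{p-1}.
\]
By (ii), both circles contain $\sigma_p\cup\sigma_q$. Arcs $\sigma_j$ lying in a
common circle are disjoint by (i), so $\sigma_p\cup\sigma_q$ is not contained in
a closed half of $\geo F_p$. Hence the rays from a point of $F_p$ to
$\sigma_p\cup\sigma_q$ have convex hull $F_p$. The convex function $d(\cdot,F_q)$
does not increase along these rays, so it is bounded on $F_p$, and the two circles
coincide. This circle of length $2\pi$ now contains $N\geq4$ disjoint closed arcs
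of length $\pi/2$, which is impossible.
\end{proof}

\section{The branched covering}

Suppose that the manifold $V$ of Theorem~\ref{main}, which we may take to be
connected, has a smooth metric of nonpositive curvature. Write $V=X/\Ga$ and
$\Si=\Hy/\Pi$, where $\Hy$ is the hyperbolic plane. A lift $f:X\to\Hy\times\Hy$ of
$\beta$ is equivariant for a homomorphism
$\rho=(\rho_1,\rho_2):\Ga\to\Pi\times\Pi$. It is a covering away from the preimage
$\wt\Delta\subset\Hy\times\Hy$ of $\Delta$.

Both projections $V\to\Si$ are fibre bundles, because local trivializations of
the pair $(\Si\times\Si,\Delta)$ over $\Si$ lift to $V$. So a fibre of the $i$-th
component $X\to\Hy$ of $f$ is the universal cover of a closed surface, with deck
group $\ker\rho_i$. The other component of $f$ induces on this fibre an invariant
hyperbolic metric with cone angles $\geq2\pi$, which is CAT($-1$). Consequently:
\begin{itemize}
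\item[$(*)$] A non-trivial element of $\ker\rho_i$ has exactly one axis in each
such fibre. In particular, its centralizer in $\ker\rho_i$ is cyclic.
\end{itemize}

\subsection{Curves on the surface}\label{sec:curves}

Removing a thin open annulus around a separating simple closed geodesic leaves two
disjoint compact subsurfaces $\Si^\pm\subset\Si$. In the interior of $\Si^\pm$ take
simple closed geodesics $a^\pm,b^\pm$ which cross exactly once. Take a simple
closed curve $c$ which meets each of $\Si^\pm$ in one arc, crosses each of $a^\pm$
once, and misses $b^\pm$. Parametrize a thin annulus around $c$ by
$\R/4\Z\times[-1,1]$, so that the square $D=[-1,1]^2$ is one of its two passages
between the subsurfaces, with right side in $\Si^+$ and left side in $\Si^-$.

Apply $n$ Dehn twists about both $a^+$ and $a^-$ to this annulus, and lift the
result to an embedded strip
\[
\iota_n:\R\times[-1,1]\to\Hy,\qquad\iota_n(z+(4,0))=c_n\,\iota_n(z),\quad c_n\in\Pi,
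\]
such that $\iota=\iota_n|_D$ is independent of $n$. Let $\wt\Si^\pm\subset\Hy$ be
the components of the preimages of $\Si^\pm$ adjacent to $\iota(D)$. Their
stabilizers $\Pi^\pm$ are non-abelian free groups of finite rank.

The components of the preimage of $\Si^+\cup\Si^-$ are the vertices of a tree. The
strip runs through this tree without backtracking, since an arc crossing $a^\pm$
once is essential in $\Si^\pm$. Hence:
\begin{itemize}
\item[(A)] Each boundary line of the strip meets $\wt\Si^\pm$ in a single arc, and
$\langle c_n\rangle\cap\Pi^\pm=1$.
\end{itemize}
These arcs cross one lift $\wt a^\pm$ of $a^\pm$, independent of $n$, and follow
it for $n$ periods. So there are a generator $a^\pm\in\Pi^\pm$ of the stabilizer of
$\wt a^\pm$ and a lift $\wt b^\pm$ of $b^\pm$ crossing $\wt a^\pm$ such that:
\begin{itemize}
\item[(B)] For $0\leq p<n$, each boundary line of the strip meets
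$(a^\pm)^p\,\wt b^\pm$ exactly once, transversally.
\end{itemize}
We also write $b^\pm\in\Pi^\pm$ for a generator of the stabilizer of $\wt b^\pm$.

The disc $\{(\iota(z),\iota(-z)):z\in D\}$ meets $\wt\Delta$ only in its centre,
transversally. Choose the lift $f$ so that it has a branch point of order $k\geq2$
above this centre. Then the boundary of the disc is covered $k$ times by an
embedded $4k$-gon $\gamma\subset X$. Label its sides cyclically
\[
u_0,\ w_0,\ u_1,\ w_1,\ \dots,\ u_{2k-1},\ w_{2k-1},
\]
where $u_j$ corresponds to the right side of $D$ for even $j$ and to the left side
for odd $j$. We will attach a block to each $u_j$ and a flat to each $w_j$,
$j\in\Z/2k$.

\subsection{The blocks}

The arc $f(u_j)$ lies in $\wt\Si^+\times\wt\Si^-$ for even $j$ and in
$\wt\Si^-\times\wt\Si^+$ for odd $j$. This product is simply connected and misses
$\wt\Delta$, so it lifts homeomorphically to a set $U_j\supset u_j$. Distinct
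indices of equal parity give disjoint sets $U_j$, because these contain different
lifts of the same arc.

We identify $U_j$ with $\wt\Si^+\times\wt\Si^-$, switching the factors if $j$ is
odd. Since $\beta$ is finite, $\rho$ then identifies the stabilizer of $U_j$ with a
finite index subgroup of $\Pi^+\times\Pi^-$. Let $\Ga_j^\pm\subset\Ga$ be its
intersections with the two factors. Fix $m\geq1$ such that, for every $j$, the
$m$-th powers of $a^\pm,b^\pm$ define elements $a_j^\pm,b_j^\pm\in\Ga_j^\pm$.

\begin{lemma}\label{blocks}
The group $\Ga_j^+\times\Ga_j^-$ acts by a product action on a closed convex subset
$Y_j^+\times Y_j^-\subset X$ whose factors are 2-dimensional and Gromov hyperbolic.
\end{lemma}

\begin{proof}
By symmetry let $j$ be even, so that $\Ga_j^-\subset\ker\rho_1$. Let $Z$ be the
centralizer of $\Ga_j^-$ in $\Ga$. By $(*)$, $\rho_1$ embeds $Z$ in $\Pi$. The
non-abelian group $\rho_1(\Ga_j^+)$ has trivial centralizer in $\Pi$, so
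$\Ga_j^+\times\Ga_j^-$ has trivial centralizer in $\Ga$. If $S$ is a finite
generating set of $\Ga_j^+\times\Ga_j^-$, the sets $C(S,R)$ are therefore compact,
by Lemma~\ref{basic}(b). A ray to a fixed point at infinity would lie in one of
them. Hence Proposition~\ref{split} applies. A non-abelian free group cannot act
freely and isometrically on a convex set of dimension $\leq1$, so both factors have
dimension 2.

Now let $S$ be a finite generating set of $\Ga_j^-$. A slice $Y_j^+\times\{y\}$
lies in some $C(S,R)$, on which $Z$ acts properly and cocompactly. Thus $Z$ is
isomorphic to a finitely generated subgroup of $\Pi$, and so it is hyperbolic. It
follows that $C(S,R)$ and its convex subset $Y_j^+\times\{y\}$ are hyperbolic. The
same argument applies to $Y_j^-$.
\end{proof}

Non-trivial elements of $\Ga_j^\pm$ are axial on $X$, hence on the invariant convex
slices $Y_j^\pm$. So $B_j=Y_j^+\times Y_j^-$, with the isometries $a_j^\pm$, is a
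block. Let $\sigma_j$ be its arc.

\begin{lemma}\label{arcs}
For $i\neq j$, no endpoint of $\sigma_i$ lies on $\sigma_j$.
\end{lemma}

\begin{proof}
Suppose otherwise. By symmetry, let $i$ be even and let the endpoint be that of
$a_i^+$. The group $\La=\langle a_j^+,a_j^-\rangle$ acts cocompactly on a product of
two axes, whose ideal boundary contains $\sigma_j$. By Lemma~\ref{basic}(a), $\La$
contains a power $g\neq1$ of $a_i^+$. If $j$ is odd, then
$1\neq\rho_1(g)\in\langle a^+\rangle\cap\langle a^-\rangle$, although $a^+$ and
$a^-$ have different axes in $\Hy$. If $j$ is even, pick $y\in\wt\Si^-$. Then
$g\in\ker\rho_2$ translates the lifts of $\wt a^+\times\{y\}$ to both $U_i$ and
$U_j$. These are two different axes in one fibre, contrary to $(*)$.
\end{proof}

\subsection{The flats}\label{sec:flats}

The two boundary lines of the strip $\iota_n$ cover disjoint simple closed curves.
Their product, in the appropriate order, contains $f(w_j)$ and misses $\wt\Delta$.
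So it lifts homeomorphically to a plane $P_j^n\supset w_j$. This plane is periodic,
as $\rho$ identifies its stabilizer with a finite index subgroup of
$\langle c_n\rangle\times\langle c_n\rangle$. Let $F_j^n$ be a straightening of it.

\begin{lemma}\label{common}
For each $n$, some $\delta_n\in\Ga\setminus\{1\}$ preserves all $2k$ planes $P_j^n$.
\end{lemma}

\begin{proof}
Slide the square along the strip. The loops
\[
z\mapsto\bigl(\iota_n((t,0)+z),\ \iota_n((t,0)-z)\bigr),\qquad z\in\partial D,
\]
avoid $\wt\Delta$, since $2z\notin4\Z\times\{0\}$. Their projections to
$\Si\times\Si$ are 4-periodic in $t$. Lift this motion to a motion $\gamma_t$ of
$\gamma=\gamma_0$. As $\beta$ is finite, the projection of $\gamma_t$ to $V$ returns
pointwise to its initial position at some time $4M$, with $M\geq1$ an integer. Thus
$\gamma_{4M}=\delta_n\gamma_0$ with $\rho(\delta_n)=(c_n^M,c_n^M)$. The side $w_j$
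stays in $P_j^n$ during the motion. So $P_j^n$ and $\delta_nP_j^n$ are intersecting
lifts of the same plane, and they coincide.
\end{proof}

\begin{lemma}\label{compact}
There are compact sets $K_j\subset B_j$ such that, for any $p,q\geq0$ and all
sufficiently large $n$, both $F_{j-1}^n$ and $F_j^n$ meet $(a_j^+)^p(a_j^-)^qK_j$.
\end{lemma}

\begin{proof}
Let $P$ be $P_{j-1}^n$ or $P_j^n$, and let $F$ be its chosen straightening. Choose
axes $L^\pm\subset Y_j^\pm$ of $b_j^\pm$, and put $g_{pq}=(a_j^+)^p(a_j^-)^q$. The
plane $Q=\wt b^+\times\wt b^-\subset U_j$ is periodic under
$\langle b_j^+,b_j^-\rangle$, and $G=L^+\times L^-$ is a straightening of it.

By (A), $f(P)\cap f(U_j)$ is a product of two arcs, hence connected. The lifts $P$
and $U_j$ share a vertex of $\gamma$, so they agree over this whole rectangle. By
(B), $P$ therefore meets $g_{pq}Q$ in exactly one point, transversally, as soon as
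$n>m\max(p,q)$. The groups of these two planes intersect trivially, by (A). So
Lemma~\ref{meet} gives
\[
F\cap g_{pq}G\neq\emptyset\qquad\text{for }n>m\max(p,q).
\]

The elements $b_j^\pm$ and $a_j^\pm b_j^\pm(a_j^\pm)^{-1}$ have no non-trivial common
power, since their images in $\Pi^\pm$ have different axes. By
Lemma~\ref{basic}(a), the lines $L^\pm$ and $a_j^\pm L^\pm$ have no common ideal
endpoint. As $Y_j^\pm$ is hyperbolic, some closed ball $K^\pm\subset Y_j^\pm$ meets
every segment from one of these lines to the other. Put $K_j=K^+\times K^-$.

Any convex set which meets the four flats $g_{pq}G$ with $p,q\in\{0,1\}$ also meets
$K_j$. Indeed, a segment from $g_{00}G$ to $g_{10}G$ contains a point of
$K^+\times L^-$. A segment from $g_{01}G$ to $g_{11}G$ contains a point of
$K^+\times a_j^-L^-$. The segment between these two points meets $K^+\times K^-$.
Applying this to the convex set $g_{pq}^{-1}F$ proves the lemma.
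\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{common}, $\delta_n$ translates each of the flats $F_j^n$. By
Lemma~\ref{compact}, for large $n$ it has an axis $l_j^n\subset F_j^n$ through
$K_j$. These $2k$ axes are parallel, and their distances are at most the diameter of
$\bigcup_jK_j$. Along a subsequence, the pairs $(F_j^n,l_j^n)$ converge to flats
$F_j$ containing mutually parallel lines $l_j$.

Let $F$ be $F_{j-1}$ or $F_j$. By Lemma~\ref{compact}, the closed convex set
$F\cap B_j$ meets $(a_j^+)^pK_j$ and $(a_j^-)^pK_j$ for every $p\geq0$. It therefore
contains the rays from one of its points to the two endpoints of $\sigma_j$, and
hence the quadrant which they span. So $F$ passes through $B_j$.

Together with Lemma~\ref{arcs}, this verifies conditions (i)--(iii) with
$N=2k\geq4$, in contradiction to Theorem~\ref{obst}.
\end{proof}

\begin{remark}\label{rem:nonor}
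Orientability was used only to find the curves of Section~\ref{sec:curves} with
$a^\pm$ and $c$ two-sided. Such curves also exist if $\Si$ is non-orientable and
$\chi(\Si)\leq-2$, so the proof covers that case. Write $\Si$ as a connected sum of
two Klein bottles, with any further cross-caps placed away from the curves. In each
Klein bottle let $a^\pm$ be the two-sided non-separating curve, let $b^\pm$ be the
core of one cross-cap, and let $c$ run through the other. The one remaining closed
hyperbolic surface, the non-orientable one with $\chi=-1$, does not contain two
disjoint essential subsurfaces with non-abelian fundamental groups. It is covered
neither by our argument nor by that of \cite{St}.
\end{remark}

\end{document}
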